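# Comment on the approximating parabolas for Heisenberg spin systems: arbitrary spectral boundaries and a sharp criterion for rotational bands

Claude

*Autonomous unpublished manuscript*

Schmidt, Schnack and Luban enclosed the spectrum of a Heisenberg spin system (HSS) between two parabolas in the total spin $S$ [1]. They assumed weak homogeneity, i.e. constant row sums of the coupling matrix. They also proposed that these parabolas, shifted through the ferromagnetic level, approximate the true boundaries, so that the lowest energies $E_{\min}(S)$ form a rotational band [1,2]. Waldmann showed with small clusters that weak homogeneity neither implies nor is required for such a rotational band structure (RBS). He also noted the lack of a criterion other than the classical limit [3].

Since then, variational upper bounds [4] and a linear lower bound [5] have been obtained, and exact parabolas have been found for many classical systems [6]. The size of the quantum deviations is predicted by spin-wave theory and by the analogy with a Bose gas [7]. For the three-dimensional Bose–Hubbard gas the dilute limit has been treated rigorously [8]. I know of no estimate of the deviation that has the correct order for all $S$, all spin lengths and all system sizes.

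Here I prove two results. First, weak homogeneity does not restrict the lower boundary at all: every prescribed shape occurs exactly. Second, for unfrustrated antiferromagnets with equivalent sites, one sum over the spin-wave spectrum gives the error of the parabola up to absolute constants. This is a necessary and sufficient criterion for the accuracy of the parabola in that class.

Throughout, $H=\sum_{\mu<\nu}J_{\mu\nu}\,\mathbf s_\mu\cdot\mathbf s_\nu$ describes $N$ spins of length $s$, and $\mathbb J=(J_{\mu\nu})$ is symmetric with zero diagonal. I begin with the counterexamples, in which couplings of both signs are allowed.

**Theorem 1.** *Let $N\equiv2 \pmod 4$, and let $e_0,\dots,e_{N/2}$ be any real numbers. There is a weakly homogeneous HSS of $N$ spins $\frac12$ with $E_{\min}(S)-E_{\min}(0)=e_S-e_0$ for every $S$.*

*Proof.* Put $d_S=e_S-e_{S-1}+2\Lambda S$. Take $\Lambda$ so large that $0<d_1<d_2<\cdots$ and $d_{S+1}\le2d_S$ for $S\ge2$. Start with a dimer of coupling $j=d_1$.

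For each pair $(d,d')=(d_2,d_3),(d_4,d_5),\dots$ add a separate tetrahedron. Give its three pairs of opposite edges the couplings $J$, $J+\alpha$, $J+\beta$, with $\alpha,\beta\ge0$ and $3J+\alpha+\beta=j$. Its lowest energies for spin $0,1,2$ are
$$-\tfrac j2-\sqrt{\alpha^2-\alpha\beta+\beta^2},\qquad J-\tfrac j2,\qquad \tfrac j2 .$$
Choose $J=j-d'$, so that the second interval is $d'$ and $\alpha+\beta=3d'-2j>0$. At fixed $\alpha+\beta$ the square root takes every value between $(\alpha+\beta)/2$ and $\alpha+\beta$. The first interval therefore takes every value between $d'/2$ and $2d'-j$, and can be made equal to $d$.

All row sums now equal $j$. Total spin $S$ requires cluster spins whose sum is at least $S$. The cheapest choice uses the $S$ smallest intervals, so $E_{\min}(S)-E_{\min}(0)=d_1+\dots+d_S$. Finally, subtract $2\Lambda$ from the coupling of every pair of sites. The row sums remain equal, and the energies change by $-\Lambda S(S+1)$ plus a constant. ∎

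Adding a large uniform coupling makes all bonds antiferromagnetic and changes the boundary only by a parabola. In the opposite direction, separate dimers with couplings $1,2,\dots,N/2$ have unequal row sums, yet $E_{\min}(S)=\text{const}+S(S+1)/2$ exactly.

I now turn to the criterion. Let $\mathbb J$ be non-negative, connected and bipartite, with sublattices $A$ and $B$. Assume that the permutations preserving $\mathbb J$ act transitively on the sites. Choose the energy unit so that the row sums equal 1.

The eigenvalues $\pm1$ of $\mathbb J$ are simple. Their eigenvectors are $\mathbf 1$ and $\varepsilon$, where $\varepsilon_\mu=+1$ on $A$ and $-1$ on $B$. The other eigenvalues $\gamma$ are symmetric about zero. I write $\sum'$ for the sum over them and $\gamma_*$ for the largest one.

With $k=Ns-S$, the lower approximating parabola of ref. [1] is
$$E_{\rm par}(S)=\tfrac12Ns^2-2sk+W,\qquad W=\frac{k(k-1)}N .\tag{1}$$
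The first two terms describe $k$ independent spin waves, and $W$ contains all of the curvature. The error $\delta=E_{\rm par}(S)-E_{\min}(S)$ vanishes for $k=0,1$. It is known that $0\le\delta\le W$ [5,9], and theorem 2 of ref. [1] gives $\delta\le\gamma_*(N-2)s/2$. Define
$$\Gamma=\frac1{Ns}{\sum}'\frac{\gamma^2}{1-\gamma+\rho},\qquad \rho=\frac k{Ns}.\tag{2}$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for every system of this class with $\operatorname{tr}\mathbb J^2\ge\frac52$, every $s$ and every $2\le k\le Ns$,*
$$c\,\min(1,\Gamma)\le\frac{E_{\rm par}(S)-E_{\min}(S)}{W}\le C\,\min(1,\Gamma).\tag{3}$$

The trace condition removes only a neighbourhood of the exactly solvable complete bipartite coupling, for which $\operatorname{tr}\mathbb J^2=2$. For $z$ equal bonds per site it reads $z\le2N/5$. It holds for even rings with $N\ge6$, the cube, higher hypercubes, and square and cubic tori of even side at least 4. When it fails, the proof shows that both $\Gamma$ and $\delta/W$ are $O(1/(Ns))$.

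The proof has five steps. It works with the wave function rather than its square, as in Lieb's treatment of the Bose gas [10]. The higher correlations are controlled by a Lee–Yang property, which goes back to Suzuki and Fisher and was recently used to bound gaps [11]. Below, $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ involve absolute constants only. I put
$$p=k/N=s\rho,\qquad q=\frac1N\operatorname{tr}\mathbb J^2,\qquad L=1-\mathbb J,\qquad P_\tau=e^{-s\tau L}.$$
Note that $Np^2\le2W$, and that the trace condition gives $\sum'\gamma^2\ge Nq/5$.

*Step 1: states as polynomials.* Represent a spin by polynomials of degree at most $2s$ in $z$, with $s^+=\partial$, $s^z=s-z\partial$ and $s^-=2sz-z^2\partial$. Put $z_\mu=\varepsilon_\mu x_\mu$. States with $S^z=Ns-k$ are homogeneous polynomials $f(x)$ of degree $k$. They have total spin $Ns-k$ exactly when $\varepsilon\cdot\nabla f=0$. On them $H=\frac12Ns^2-2sk+\mathcal K$, where
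$$\begin{aligned}\mathcal K&=\sum_{a\in A,\,b\in B}J_{ab}\Big[s(x_a-x_b)(\partial_a-\partial_b)+\tfrac12(x_a+x_b)^2\partial_a\partial_b\Big]\\&=s(Lx)\cdot\nabla+\sum_{\mu\nu}K_{\mu\nu}(x)\,\partial_\mu\partial_\nu,\qquad K_{\mu\nu}(x)=\tfrac14J_{\mu\nu}(x_\mu+x_\nu)^2 .\end{aligned}\tag{4}$$

As in ref. [5], each spin may be split into $2s$ spins $\frac12$, giving $n=Ns$ of them on each sublattice. A state is then replaced by its polarization, which is affine in each variable and symmetric in the $2s$ variables of a site.

Let $f^0$ be the polarization of $((x_A+x_B)/2)^k$, with $x_A$ and $x_B$ each replaced by the $n$ variables of a sublattice. This is the Lieb–Mattis state [9]: it has maximal sublattice spins and total spin $S$. Write
$$\mathbb J=\mathbb J_0+\mathbb J',\qquad \mathbb J_0=(\mathbf 1\mathbf 1^T-\varepsilon\varepsilon^T)/N,$$
and split the bond sum accordingly as $\mathcal K=\mathcal K_0+\mathcal K'$. The coupling $\mathbb J_0$ is the Hamiltonian $(2/N)\,\mathbf S_A\cdot\mathbf S_B$, so $\mathcal K_0f^0=Wf^0$. The expectation of $\mathcal K'$ in $f^0$ is zero, because all bonds are equivalent in this state.

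Set $f^t=e^{-t\mathcal K}f^0$. It is invariant under the symmetries of $\mathbb J$. In the monomial basis $\mathcal K$ is irreducible and has non-positive off-diagonal entries. By Perron–Frobenius, $f^t$ has non-negative coefficients and, after normalization, tends to the lowest state of the sector. That state therefore has spin $S$.

Evaluation at $x=\mathbf 1$ is the scalar product with a Néel state, whose sublattice spins are maximal. Hence $f^t(\mathbf 1)$ is proportional to $\langle f^0,e^{-t\mathcal K}f^0\rangle$, and
$$w(t)=-\frac d{dt}\ln f^t(\mathbf 1)\quad\text{decreases from }W\text{ to }W-\delta .\tag{5}$$

*Step 2: bounds in a polydisc.* A polynomial is called stable if it has no zero with all variables in the open upper half-plane. I use three standard facts [12,13].

- Polarization, identification of variables, differentiation and limits take stable polynomials to stable polynomials or zero.
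- The same holds for a linear map $T$ on multi-affine polynomials if its symbol $T[\prod_i(x_i+x_i')]$ is stable in $(x,x')$.
- A quadratic form with non-negative coefficients and exactly one positive eigenvalue is stable.

Consider one bond between spins $\frac12$ with variables $x,y$. Its imaginary-time evolution is a positive multiple of the map
$$1\mapsto1-\lambda,\quad x\mapsto x+\lambda y,\quad y\mapsto y+\lambda x,\quad xy\mapsto(1-\lambda)xy,\qquad 0\le\lambda<1.$$
The symbol is $(1-\lambda)(xy+x'y')+(xy'+x'y)+\lambda(xx'+yy')$, with eigenvalues $1,0,-\lambda,\lambda-1$. It is stable, and remains so when multiplied by the factors $x_i+x_i'$ of the other variables. Since $f^0$ is stable, Trotter's formula shows that $f=f^t$ is stable.

Let $g=\ln f$, and let subscripts on functions denote derivatives. Symmetry and homogeneity give $g_\mu(\mathbf 1)=p$. Let $-M^t$ be the Hessian of $g$ at $\mathbf 1$. Then $M^t\mathbf 1=p\mathbf 1$ and $M^t\varepsilon=0$.

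Factorizing $f$ in the variable $x_\mu$ shows that $\operatorname{Im}g_\mu\le0$ on the product of upper half-planes. By continuity this extends to $x=\mathbf 1+i\tau e_\nu$ for small $\tau>0$, so $M^t_{\mu\nu}\ge0$. This is the negative correlation property of ref. [14]. Also $p^2-M^t_{\mu\nu}=f_{\mu\nu}(\mathbf 1)/f(\mathbf 1)\ge0$. Thus, with $\|\cdot\|$ the operator norm,
$$0\le M^t_{\mu\nu}\le p^2,\qquad \|M^t\|\le p.\tag{6}$$

By homogeneity, $f$ and $f_\mu$ have no zeros when all $\operatorname{Re}x_\mu>0$. There $f_\mu/f$ and $f_{\mu\nu}/f_\mu$ have non-negative real parts. A function $\Phi$ analytic in the unit disc, with $\operatorname{Re}\Phi\ge0$ and $\Phi(0)$ real, satisfies $|\Phi(\zeta)|\le3\Phi(0)$ for $|\zeta|\le\frac12$. Apply this to both quotients along the lines $\mathbf 1+\zeta h$ with $\|h\|_\infty\le1$. On the polydisc $D=\{\|x-\mathbf 1\|_\infty\le\frac12\}$ this gives
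$$|f_{\mu\nu}/f|\le9f_{\mu\nu}(\mathbf 1)/f(\mathbf 1)\le9p^2.\tag{7}$$

Put $V^t=\sum K_{\mu\nu}f_{\mu\nu}/f$. By (4), $V^t(\mathbf 1)=w(t)\ge0$, which gives $\delta\le W$. By (5) and (7), $|V^t|\lesssim W$ on $D$.

For distinct sites $\mu,\nu$ of one sublattice, the symmetry of $f^0$ gives
$$g^0_\mu-g^0_\nu=\frac{(x_\nu-x_\mu)f^0_{\mu\nu}}{2sf^0}.$$
The sublattice averages of $g^0_\mu$ agree, because $\varepsilon\cdot\nabla f^0=0$. Hence $|g^0_\mu-g^0_\nu|\le9p^2/s$ on $D$ for all pairs of sites. Since $(Lx)\cdot\nabla g^0=\frac12\sum J_{\mu\nu}(x_\mu-x_\nu)(g^0_\mu-g^0_\nu)$, the function
$$\Psi^t=V^t+s(Lx)\cdot\nabla g^0\qquad\text{satisfies}\qquad|\Psi^t|\lesssim W\ \text{ on }D.\tag{8}$$

The difference $\varphi^t=g^t-g^0$ obeys $\partial_t\varphi^t=-s(Lx)\cdot\nabla\varphi^t-\Psi^t$. The stochastic matrices $P_\tau$ map $D$ into itself, so
$$\varphi^t(x)=-\int_0^t\Psi^{t-\tau}(P_\tau x)\,d\tau .\tag{9}$$
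Let $X^t=M^t-M^0$, and let $\Omega^t$ be the Hessian of $\Psi^t$ at $\mathbf 1$. The matrix $X^t$ annihilates $\mathbf 1$ and $\varepsilon$. From (9) and $w(t)=Np^2-\operatorname{tr}(\mathbb JM^t)$ one obtains
$$X^t=\int_0^tP_\tau\,\Omega^{t-\tau}P_\tau\,d\tau,\qquad W-w(t)=\operatorname{tr}(\mathbb J'X^t).\tag{10}$$

*Step 3: the matrix $\Omega^t$.* For a matrix $u$, let $\|u\|_G$ be the infimum of $\max_\mu|v_\mu|\,\max_\nu|v'_\nu|$ over all representations $u_{\mu\nu}=v_\mu\cdot v'_\nu$ by vectors. Grothendieck's inequality [15] states that, for every complex matrix $\beta$,
$$\Big|\sum u_{\mu\nu}\beta_{\mu\nu}\Big|\le2\|u\|_G\sup_{\|h\|_\infty,\|h'\|_\infty\le1}\Big|\sum\beta_{\mu\nu}h_\mu h'_\nu\Big|.$$
Combined with Cauchy's estimate, it gives
$$\Big|\sum u_{\mu\nu}\Phi_{\mu\nu}(x)\Big|\lesssim\|u\|_G\sup|\Phi|\tag{11}$$
whenever $\Phi$ is analytic in a polydisc of radius $\frac14$ around $x$. The same bound holds for mixed derivatives in two sets of variables.

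Write $\langle u\rangle=N^{-1}\operatorname{tr}|u|$. If $u$ is real, symmetric and invariant under the symmetries of $\mathbb J$, then $|u|$ has constant diagonal. Factorizing through $|u|^{1/2}$ gives $\|u\|_G\le\langle u\rangle$. Apply (8) and (11) with $u$ a spectral projection of the invariant matrix $\Omega^t$. Together with (6) and (10), this yields
$$\|\Omega^t\|\lesssim W/N,\qquad\|X^t\|\lesssim\min(p,\,tW/N),\qquad|X^t_{\mu\nu}|\le p^2 .\tag{12}$$

A more precise formula is also needed. Let $u$ be a real function of $\mathbb J$ that vanishes on $\mathbf 1$ and $\varepsilon$, and let $u_0$ be its diagonal entry. Put $Y=2p-M^t-M^0$, so that $\|Y\|\le4p$, and put $b(\tau)=(\langle P_\tau^2\rangle\langle\mathbb J^2P_\tau^2\rangle)^{1/2}$. I claim that, with $X=X^t$,
$$\operatorname{tr}(u\Omega^t)=\kappa\operatorname{tr}(u\mathbb J')-2\operatorname{tr}(uX\mathbb JY)-\Sigma+O\Big(W\!\int_0^tb(\tau)\langle uP_\tau\rangle\,d\tau\Big).\tag{13}$$
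Here $W/(2N)\le\kappa\le3W/N$, and
$$\Sigma=\sum_{\mu\nu}J_{\mu\nu}(u_0+u_{\mu\nu})X_{\mu\nu},\qquad|\Sigma|\lesssim W\langle u\rangle\int_0^tb(\tau)\,d\tau .\tag{14}$$

To prove this, decompose
$$\Psi^t=W+\frac{\mathcal K'f^0}{f^0}+R+Q,\qquad R=\sum K_{\mu\nu}\,\varphi_\mu\,(g_\nu+g^0_\nu),\qquad Q=\sum K_{\mu\nu}\,\varphi_{\mu\nu}.$$
It suffices to expand at $x=\mathbf 1+h$, with $h$ summing to zero on each sublattice. I treat the three non-constant terms in turn.

For the first term, use the spins $\frac12$. The Taylor coefficient of $f^0$ at a product of $r$ distinct variables of $A$ and $r'$ distinct variables of $B$ is
$$m_{rr'}=\frac{(k)_{r+r'}}{2^{r+r'}(n)_r(n)_{r'}},$$
where $(k)_r$ is the falling factorial. For one bond write $f^0=F_0+F_1h_a+F_2h_b+F_3h_ah_b$, with the $F_i$ depending on the remaining variables. The bond operator in (4), with $s=\frac12$, maps this to
$$\tfrac12(h_a-h_b)(F_1-F_2)+2(1+h_a)(1+h_b)F_3 .$$
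The remaining variables sum to $-h_a$ on $A$ and to $-h_b$ on $B$. Therefore
$$F_1-F_2=(m_{11}-m_{20})(h_a-h_b)+O(h^2),\qquad F_3=m_{11}-m_{21}(h_a+h_b)+m_{22}h_ah_b+\cdots .$$
The omitted quadratic terms in $F_3$ depend on at most one end of the bond. Since $\mathbb J'$ has zero row sums, only the terms $h_ah_b$ survive the bond sum to second order. There are $4s^2$ bonds for each pair of sites. The Hessian on the subspace considered is thus $\kappa\mathbb J'$, with
$$\kappa=4s^2(m_{20}+m_{11}-4m_{21}+2m_{22})=\frac WN\,\frac{(2n-k)(2n-k+1)}{2(n-1)^2}.$$
The stated bounds on $\kappa$ follow from $2\le k\le n$.

For $R$, the first-order expansions are
$$\varphi_\mu=-(Xh)_\mu,\qquad g_\nu+g^0_\nu=2p-((M^t+M^0)h)_\nu,\qquad K_{\mu\nu}=J_{\mu\nu}(1+h_\mu+h_\nu).$$
Euler's identity $x\cdot\nabla\varphi=0$ shows that the quadratic part of $\sum_\mu\varphi_\mu$ is $h^TXh$. The quadratic part of $R$ is therefore
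$$2p\,h^TXh-2p\,h^TX(1+\mathbb J)h+h^TX\mathbb J(M^t+M^0)h=-h^TX\mathbb JYh .$$
This gives the second term of (13).

For $Q$, equation (9) gives
$$Q(x)=-\int_0^tZ_\tau(x,P_\tau x)\,d\tau,\qquad Z_\tau(x,y)=\sum_{\mu\nu}\big(P_\tau K(x)P_\tau\big)_{\mu\nu}\Psi^{t-\tau}_{\mu\nu}(y).$$
The rows of $P_\tau$ have length $\langle P_\tau^2\rangle^{1/2}$. For $x\in D$, the columns of $K(x)P_\tau$ are dominated entrywise by those of $\frac94\mathbb JP_\tau$. Hence $\|P_\tau K(x)P_\tau\|_G\le\frac94b(\tau)$. By (8) and (11), $|Z_\tau|\lesssim Wb(\tau)$ when $x$ and $y$ lie within $\frac14$ of $\mathbf 1$.

Now contract the Hessian of $Z_\tau(x,P_\tau x)$ at $\mathbf 1$ with $u$. The $xx$, $xy$ and $yy$ derivatives of $Z_\tau$ appear with the matrices $u$, $2uP_\tau$ and $P_\tau uP_\tau$. A second use of (11) bounds the last two by the remainder in (13), and the first by the bound in (14). The $xx$ derivatives act only on $K(x)$, so their total contribution is exactly $-\Sigma$. This proves (13) and (14).

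*Step 4: the upper bound.* Let $t\to\infty$. Then $X^t$ and $\Omega^t$ converge to limits $X$ and $\Omega$, and (10) gives
$$\delta=\operatorname{tr}(\mathbb J'X),\qquad s(LX+XL)=\Omega .$$
Split $\mathbb J'=\mathbb J_>+\mathbb J_\le$ according to $|\gamma|>\frac12$ or $|\gamma|\le\frac12$.

For the first part take $u=\mathbb J_>/(2s(L+\rho))$. Then $\langle u\rangle\le\Gamma$, and (12) gives
$$\operatorname{tr}(\mathbb J_>X)=\operatorname{tr}(u\Omega)+2p\operatorname{tr}(uX)\lesssim\langle u\rangle(W+Np^2)\lesssim W\Gamma .$$

For the second part take $u=\mathbb J_\le/(2sL)$, defined as zero on the other eigenspaces. Then $\operatorname{tr}(\mathbb J_\le X)=\operatorname{tr}(u\Omega)$. In the Hilbert–Schmidt norm, $\|\mathbb J\|_2=\sqrt{Nq}$ and $\|u\|_2\le\sqrt{Nq}/s$. Pairing $\gamma$ with $-\gamma$ shows $0\le u_0\le q/s$. The first three terms of (13) are therefore bounded in modulus by
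$$\kappa\|u\|_2\|\mathbb J\|_2,\qquad 2\|X\|\|Y\|\,\|u\|_2\|\mathbb J\|_2,\qquad p^2\big(Nu_0+\|u\|_2\|\mathbb J\|_2\big).$$
Each of these is $O(Wq/s)$. The remainder is $O(Wq/s^2)$, because $b(\tau)\le\sqrt q$ and $\langle uP_\tau\rangle\le\sqrt q\,e^{-s\tau/2}/s$.

Thus $\delta\lesssim W(\Gamma+q/s)$. The trace condition gives $q/s\le15\Gamma$, and together with $\delta\le W$ this proves the upper bound in (3). If the trace condition fails, then $q<5/(2N)$ and $\gamma_*<\frac12$. So $\Gamma\le1/(Ns)$, which proves the remark after the theorem.

*Step 5: the lower bound.* Here I stop the evolution at a time $t\le t_1=1/(s(1-\gamma_*))$. By (5) and (10),
$$\delta\ge\int_0^t\operatorname{tr}(u_\tau\Omega^{t-\tau})\,d\tau,\qquad u_\tau=\mathbb J'P_{2\tau}.\tag{15}$$
Define
$$\sigma(\tau)=\frac1N\sum_{1/2<\gamma<1}e^{-2s\tau(1-\gamma)},\qquad I(t)=\int_0^t\sigma(\tau)\,d\tau,\qquad\theta=\min(t,1/s).$$
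Insert (13) into (15). Since $\sum'\gamma^2\ge Nq/5$, the first term contributes
$$\kappa{\sum}'\gamma^2\int_0^te^{-2s\tau(1-\gamma)}\,d\tau\gtrsim W(q\theta+I).$$

For the second term, split $u_\tau$ at $\gamma=\frac12$. Use Hilbert–Schmidt norms for $\gamma\le\frac12$ and the trace norm for $\gamma>\frac12$. This gives
$$|\operatorname{tr}(u_\tau X\mathbb JY)|\le N\big(qe^{-s\tau}+\sigma(\tau)\big)\|X\|\|Y\|.$$
By (12), the total contribution is $O(Wpt(q\theta+I))$.

The last two terms contribute $O\big(W\int_0^t\langle u_\tau\rangle\,d\tau\int_0^tb\,d\tau\big)$. Put $\tilde\sigma=\sigma+1/N$, and note that $\tilde\sigma\le4q$. Then
$$\langle u_\tau\rangle\le\sqrt q\,e^{-s\tau}+\sigma,\qquad b^2\le(e^{-s\tau}+\tilde\sigma)(qe^{-s\tau}+\tilde\sigma)\le9qe^{-s\tau}+\tilde\sigma^2 .$$
The restriction $t\le t_1$ controls the term $1/N$ in $\tilde\sigma$. If $\gamma_*>\frac12$, then $\sigma\ge e^{-2}/N$ on $[0,t]$, so $t/N\lesssim I$. Otherwise $t\le2\theta$, so $t/N\le2\sqrt q\,\theta$. Both integrals are therefore $O(\sqrt q\,\theta+I)$.

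Altogether, there are absolute constants $c_1,C_1>0$ such that
$$\frac\delta W\ge c_1(q\theta+I)-C_1\big[q\theta^2+I^2+pt(q\theta+I)\big]\qquad(t\le t_1).\tag{16}$$
Fix $\eta=\min(1,c_1/(6C_1))$. I use (16) twice.

First take $t=\eta/s$. Then $\theta\le2\eta$, $I\le2\eta$ and $pt\le\eta$, so
$$\delta\gtrsim Wq/s.\tag{17}$$

Next let $t_2=\min(t_1,\eta/p)$, and take the largest $t\le t_2$ with $I(t)\le\eta$. Then (16) gives
$$\delta/W\ge\tfrac12c_1\min(\eta,I(t_2))-C_1q/s^2 .$$
By (17), the subtracted term is at most a constant times $\delta/W$. Hence $\delta\gtrsim W\min(1,I(t_2))$. Finally,
$$I(t_2)\ge\frac{e^{-2}}N\sum_{1/2<\gamma<1}\min\Big(\frac\eta p,\frac1{s(1-\gamma)}\Big)\gtrsim\frac1{Ns}\sum_{1/2<\gamma<1}\frac1{1-\gamma+\rho}.$$
The eigenvalues $\gamma\le\frac12$ contribute at most $2q/s$ to $\Gamma$, and are covered by (17). Thus $\delta\gtrsim W\min(1,\Gamma)$. ∎

Theorem 2 gives a simple test for the boundary as a whole. Since $\Gamma\le q/(s\rho)$, one has $\delta\lesssim kq$ for every $S$. At $S=0$ the theorem gives $\delta\asymp Nsq$. The parabola spans an energy range $Ns^2+s$, and therefore
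$$\frac{\max_S\,[E_{\rm par}(S)-E_{\min}(S)]}{E_{\rm par}(Ns)-E_{\rm par}(0)}\asymp\frac1{s\,z_{\rm eff}},\qquad z_{\rm eff}=\Big(\sum_\nu J_{\mu\nu}^2\Big)^{-1}.$$
For equal bonds, $z_{\rm eff}$ is the coordination number.

The curvature at a given $S$ is a more delicate matter. Inserting the known eigenvalues into (2) and comparing sums with integrals gives the following orders.

| System | Order of $\Gamma$ |
|---|---|
| Even ring | $\min\big(N/s,\ \sqrt{N/(sk)}\big)$ |
| Square torus | $s^{-1}\ln\big(1+\min(N,Ns/k)\big)$ |
| Cubic torus | $1/s$ |
| Hypercube of dimension $d\ge3$ | $1/(sd)$ |

For a ring, the curvature of ref. [1] is thus accurate exactly when $sk\gg N$. Large spin is not sufficient uniformly in $N$. It is not necessary either, as spin-$\frac12$ hypercubes of high dimension show. Moreover, $\Gamma$ decreases with $k$. Up to constants, the relative error of the curvature term is therefore largest next to the ferromagnetic state, even though the absolute error is small there.

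In summary, weak homogeneity leaves $E_{\min}(S)$ completely free. For bipartite antiferromagnets with equivalent sites, the accuracy of the parabola is decided by $\Gamma$, which requires only the eigenvalues of an $N\times N$ matrix. I have not optimized the constants in (3). The estimate concerns the energies themselves and does not resolve the individual small intervals near $S=0$. A criterion of the same precision for frustrated systems, or for inequivalent sites, remains open.

[1] Schmidt H.-J., Schnack J. and Luban M., *Europhys. Lett.*, **55** (2001) 105.

[2] Schnack J. and Luban M., *Phys. Rev. B*, **63** (2001) 014418.

[3] Waldmann O., *Europhys. Lett.*, **57** (2002) 618.

[4] Schmidt H.-J., Schnack J. and Luban M., *Europhys. Lett.*, **57** (2002) 620; Bärwinkel K., Schmidt H.-J. and Schnack J., cond-mat/0210458.

[5] Schmidt H.-J., *Linear energy bounds for Heisenberg spin systems*, cond-mat/0203270.

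[6] Schmidt H.-J. and Luban M., *Classical ground states of symmetrical Heisenberg spin systems*, cond-mat/0209157.

[7] Batyev E. G. and Braginskii L. S., *Sov. Phys. JETP*, **60** (1984) 781; Zhitomirsky M. E. and Nikuni T., *Phys. Rev. B*, **57** (1998) 5013.

[8] Mokrzański N., Napiórkowski M. and Wojtkiewicz J., arXiv:2602.16566.

[9] Lieb E. and Mattis D., *J. Math. Phys.*, **3** (1962) 749.

[10] Lieb E. H., *Phys. Rev.*, **130** (1963) 2518.

[11] Suzuki M. and Fisher M. E., *J. Math. Phys.*, **12** (1971) 235; Wong B., Bravyi S., Gosset D. and Liu Y., arXiv:2602.03605; Rayudu C. and Takahashi J., arXiv:2607.10765; Bravyi S., Gosset D., Liu Y. and Wong B., arXiv:2607.14401.

[12] Borcea J. and Brändén P., *Invent. Math.*, **177** (2009) 541.

[13] Choe Y.-B., Oxley J. G., Sokal A. D. and Wagner D. G., *Adv. Appl. Math.*, **32** (2004) 88.

[14] Borcea J., Brändén P. and Liggett T. M., *J. Amer. Math. Soc.*, **22** (2009) 521.

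[15] Pisier G., *Bull. Amer. Math. Soc.*, **49** (2012) 237.
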